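\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\DeclareMathOperator{\Ht}{ht}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\conv}{conv}
\def\xx{{\bf x}}
\def\yy{{\bf y}}
\def\pp{{\mathbb P}}
\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\NN{{\mathbb N}}
\def\OO{{\mathcal O}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
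\def\geq{\geqslant}
\def\leq{\leqslant}

\begin{document}

\title{Degree of Rational Maps versus Slopes of Rees Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\footnotetext{Mathematics Subject Classification 2020. Primary 13A30, 14E05; Secondary 13D40, 13H15, 14C20.}

\begin{abstract}
The degree of a rational map is bounded from above and from below in terms of the slopes (degree divided by order of vanishing) of the equations of its Rees algebra, in any characteristic. The upper bound sharpens a theorem of Chardin, Hassanzadeh and Simis. For a generically finite map in dimension $t$ it exceeds the degree by a factor of at most $t!$, and for maps of the projective plane it is an equality. For every rational sequence of slopes, every rational value between the two bounds occurs. A second lower bound, in terms of the degrees of the equations alone, gives a converse to B\'ezout's inequality whose constant is optimal in dimension zero.
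\end{abstract}

\section*{Introduction}

Let $X\subseteq\pp^n_k$ be a geometrically integral projective variety of dimension $t$ over a field $k$, and let
$$\Phi:X\dashrightarrow Y\subseteq\pp^m_k$$
be a rational map whose closed image $Y$ has dimension $c\geq1$. We write $\deg(\Phi)$ for the degree of the closure of the generic fiber. When $c=t$, this is the usual degree $[K(X):K(Y)]$.

The graph of $\Phi$ is defined by the presentation ideal $J$ of the Rees algebra of a base ideal. Suppose that $c=t$ and that $J$ is a minimal prime of an ideal generated by biforms of degrees $d_1\geq\cdots\geq d_r\geq1$ in the source variables. The main theorem of Chardin, Hassanzadeh and Simis \cite[Theorem 3.3]{CHS} is the inequality
\begin{equation}\label{eCHS}
\deg(\Phi)\leq d_1\cdots d_{t-1}\cdot d_r\cdot\deg(X)
\end{equation}
(see Remark~\ref{Rproviso} for a tacit hypothesis). Bounds of this type for special base ideals appear in \cite{BCD} and \cite{CS}. However the equations are chosen, \eqref{eCHS} may be arbitrarily far from the truth: its right side is at least $\deg(X)$ even when $\Phi$ is birational.

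This paper replaces \eqref{eCHS} by a bound that is always accurate up to a constant depending only on $t$. Call the \emph{slope} of an equation its degree in the source variables divided by its order of vanishing along the graph in $X\times Y$. Let $\sigma_j$ be the infimum of the numbers $\rho$ such that the equations of slope at most $\rho$ cut out codimension at least $j$ in $X\times Y$, locally along the graph. The main result, Theorem~\ref{Tmain}, says that
\begin{equation}\label{eintro}
\frac{(t-c)!}{t!}\,\sigma_1\cdots\sigma_c\ \leq\ \frac{(t-c)!}{t!\,\vol(\Pi)}\ \leq\ \frac{\deg(\Phi)}{\deg(X)}\ \leq\ \sigma_1\cdots\sigma_c,
\end{equation}
where $\Pi\subset\RR^c_{\geq0}$ is the polytope defined by $\alpha_j+\cdots+\alpha_c\leq1/\sigma_j$ for all $j$. The last inequality implies \eqref{eCHS}. Theorem~\ref{Trange} shows that the last two inequalities describe the exact range of the degree: for any rational $0<\sigma_1\leq\cdots\leq\sigma_c$, every rational number that they allow equals $\deg(\Phi)/\deg(X)$ for some map with these slopes.

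One can also measure the loss in \eqref{eCHS} itself. Let $\delta_1\leq\cdots\leq\delta_c$ be defined like the $\sigma_j$, with degrees in place of slopes. For $c=t$ the right side of \eqref{eCHS} is at least $\delta_1\cdots\delta_t\deg(X)$. Theorem~\ref{Tpartial} gives
\begin{equation}\label{eintro2}
\deg(\Phi)\geq\frac1{t!}\prod_{j=1}^t(\delta_j+t-j),
\end{equation}
and equality holds for self-maps of $\pp^t$ with arbitrarily large $\delta_j$. On $\pp^t$, therefore, the best choice of equations in \eqref{eCHS} loses a factor of at most $t!$, and this constant is optimal.

Both estimates are analogues of Minkowski's second theorem, and each has a predecessor. For birational $\Phi$ in characteristic zero, the numbers $1/\sigma_j$ are the successive minima of $\OO_X(1)$ at a very general point, and \eqref{eintro} is due to Ambro and Ito \cite[Section 3]{AI}; see also \cite{FL}. The polytope $\Pi$, studied in \cite{SP}, already appears in their proof, as does the differentiation in a parameter that goes back to \cite{EKL}. The upper bound in \eqref{eintro} is B\'ezout's theorem with multiplicities. What is added here is the lower bound for maps of any degree and any fiber dimension, including inseparable ones, and the determination of the range. As for \eqref{eintro2}, converses to B\'ezout's inequality with a constant depending on the ambient dimension were proved by Chardin and Philippon \cite[Theorem B]{CP} and by Walsh \cite[Theorem 1.3]{Wa}. The optimal constant, which comes from a monotonicity property of Hilbert functions of graded domains, appears to be new.

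The paper is arranged as follows.

The first section defines the slopes and sets up Taylor expansions along the graph. The second section contains three lemmas on graded rings that make no reference to rational maps.

The third section proves the main theorem and its sharpness, and derives bounds from given Rees equations or syzygies. It also treats $X=\pp^t$, where the constant improves to $2/t!$. This yields the formula $\deg(\Phi)=\sigma_1\sigma_2$ for the plane. The corresponding formula fails on $\pp^3$.

The fourth section proves \eqref{eintro2}, in a form valid for any homogeneous prime of a standard graded domain, and gives the extremal maps.

\section{Preliminaries}\label{Sprelim}

Let $R$ be the homogeneous coordinate ring of $X$, with Hilbert function $H_X$. Let $\Phi$ be given by forms $f_0,\ldots,f_m\in R$ of one degree, with $f_0\neq0$. Put $S=R[\yy]=R[y_0,\ldots,y_m]$. Then $J$ is the kernel of the map $S\to R[\tau]$, $y_i\mapsto f_i\tau$, and $\fq=J\cap k[\yy]$ is the ideal of $Y$. The degree of a biform of $S$ with respect to $R$ is called its $\xx$-degree. The multiplicity of a standard graded algebra is denoted by $e(-)$.

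Set
$$K=K(Y)=k(f_1/f_0,\ldots,f_m/f_0)\subseteq L=K(X),\qquad T=R\otimes_kK.$$
The field $K$ is infinite. Since $X$ is geometrically integral, $K$ is separably generated over $k$, and $T$ is a standard graded domain over $K$ with Hilbert function $H_X$. The extension $L|K$ need not be separable.

Fix $0\neq\ell\in R_1$. Define a ring homomorphism $\pi:T\to L$ by $\pi(f\otimes\kappa)=\kappa f/\ell^a$ for $f\in R_a$. The forms killed by $\pi$ generate a homogeneous prime $P$, the ideal of the generic fiber. We have $\dim T/P=t-c+1$ and $\Ht P=c$. Put
$$H_\Phi(a)=\dim_K[T/P]_a=\dim_K\pi(T_a),\qquad\deg(\Phi)=e(T/P).$$
If $c=t$, the spaces $\pi(T_a)$ increase to $L$, so $H_\Phi(a)\leq\deg(\Phi)=[L:K]$.

The substitution $y_i\mapsto1\otimes(f_i/f_0)$ exhibits $T$ as a localization of $S/(\fq,y_0-1)$. It sends a biform of $\xx$-degree $a$ into $T_a$. The image lies in $P$ exactly when the biform lies in $J$, and is zero exactly when the biform lies in $\fq S$. Every form of $T$ arises in this way, up to a factor in $K^\times$. So the forms of $P$ are the Rees equations, taken modulo the equations of $Y$.

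Write $P^{(s)}=P^sT_P\cap T$. The \emph{order} $\ord(g)$ of a nonzero form $g\in T$ is the largest $s$ with $g\in P^{(s)}$. If $g\in P$, its \emph{slope} is $\deg(g)/\ord(g)$.

\begin{Definition}\label{Dslopes}
For $1\leq j\leq c$, the $j$th \emph{slope} and the $j$th \emph{partial degree} of $\Phi$ are
\begin{align*}
\sigma_j&=\inf\{a/s\mid a,s\geq1,\ \Ht([P^{(s)}]_aT_P)\geq j\},\\
\delta_j&=\min\{a\geq1\mid\Ht(P_aT_P)\geq j\}.
\end{align*}
\end{Definition}

The second name is taken from \cite{Wa}. Both sequences are nondecreasing, and $\sigma_j\leq\delta_j$. They depend only on the embedded variety $X$ and the subfield $K\subseteq L$, so no choice of base ideal is involved.

\begin{Remark}\label{Rmixed}
Suppose that nonzero forms $g_1,\ldots,g_r\in P$ of slope at most $\rho$ generate an ideal of height at least $j$ in $T_P$. Then $\sigma_j\leq\rho$. Indeed, raise the $g_i$ to powers having a common order $s$. These have degree at most $\rho s$, and multiplying by powers of $\ell\notin P$ brings them to a common degree $a\leq\rho s$. In the same way, if the $g_i$ have degree at most $a$, then $\delta_j\leq a$.
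\end{Remark}

We now describe the local ring along the graph. Let $(\OO,\fn)$ be the localization of $L\otimes_kK$ at the kernel of the multiplication map to $L$. Then $T_P=\OO[\ell]_{\fn\OO[\ell]}$, with $\ell$ transcendental over $\OO$. Hence orders of forms, and heights in $T_P$ of ideals generated by forms, may be computed in $\OO$ by identifying $g\in T_a$ with $g/\ell^a$.

Let $w_1,\ldots,w_c$ be a separating transcendence basis of $K|k$ and let $u=(u_1,\ldots,u_c)$ be variables. By Hensel's lemma there is a unique $k$-algebra map
$$\theta:K\to K[[u]],\qquad\theta(\kappa)=\sum_{\alpha\in\NN^c}\partial_\alpha(\kappa)u^\alpha,$$
with $\partial_0={\rm id}$ and $\theta(w_i)=w_i+u_i$. Define the Hasse derivatives $D_\beta$ of a power series by $G(u+v)=\sum_\beta(D_\beta G)(u)v^\beta$. The two homomorphisms $K\to K[[u,v]]$ given by $\sum_\beta\theta(\partial_\beta\kappa)v^\beta$ and by $\theta(\kappa)(u+v)$ agree on $k(w)$ and modulo $(u,v)$. They are therefore equal, that is, $\theta\partial_\beta=D_\beta\theta$.

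The rule $\lambda\otimes\kappa\mapsto\lambda\theta(\kappa)$ defines a local homomorphism $\Theta:\OO\to L[[u]]$. It induces an isomorphism on completions. Indeed, it is an isomorphism on residue fields, it sends $1\otimes w_i-w_i\otimes1$ to $u_i$, and $\fn/\fn^2\simeq\Omega_{K/k}\otimes_KL$ has dimension $c$. In particular $\OO$ and $T_P$ are regular, ${\rm gr}_\fn(\OO)=L[u]$, and $\ord$ is additive on products.

Let $\partial_\beta$ act on $T=R\otimes_kK$ through the second factor. \emph{This action preserves degrees.} For a form $g\in T$ we obtain
\begin{equation}\label{etaylor}
\Theta(g)=\sum_\alpha\pi(\partial_\alpha g)u^\alpha,\qquad\Theta(\partial_\beta g)=D_\beta\Theta(g),
\end{equation}
and $\ord(g)$ is the order of the series $\Theta(g)$.

\section{Lemmata}

The first lemma is a standard form of B\'ezout's inequality.

\begin{Lemma}\label{Lbezout}
Let $T$ be an equidimensional standard graded algebra over an infinite field. Let $P\neq T_+$ be a homogeneous prime of height $c$ such that $T_P$ is Cohen--Macaulay. If $a_j,s_j\geq1$ satisfy $\Ht([P^{(s_j)}]_{a_j}T_P)\geq j$ for $1\leq j\leq c$, then there are forms $g_j\in[P^{(s_j)}]_{a_j}$ making up a system of parameters of $T_P$, and
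$$s_1\cdots s_c\cdot e(T/P)\leq a_1\cdots a_c\cdot e(T).$$
\end{Lemma}
\begin{proof}
As the field is infinite, we can successively choose $g_j\in[P^{(s_j)}]_{a_j}$ outside the minimal primes of $(g_1,\ldots,g_{j-1})T_P$. These forms are a system of parameters, hence a regular sequence, in $T_P$.

The ideal $\fc_j=(g_1,\ldots,g_j)T_P\cap T$ is homogeneous, and $\dim T/\fc_j=\dim T-j$. The form $g_j$ is regular on $T/\fc_{j-1}$, and $T/\fc_j$ is a quotient of $T/(\fc_{j-1},g_j)$ of the same dimension. Hence $e(T/\fc_j)\leq a_j\,e(T/\fc_{j-1})$, and so $e(T/\fc_c)\leq a_1\cdots a_c\,e(T)$.

On the other hand, $e(T/\fc_c)$ is $e(T/P)$ times the length of $T_P/(g_1,\ldots,g_c)$. A system of parameters lying in the powers $s_1,\ldots,s_c$ of the maximal ideal has colength at least $s_1\cdots s_c$ \cite[Theorem 14.9]{Ma}.
\end{proof}

The next lemma plays the part of the postulation estimate of \cite[Section 1]{AI}. We need it over a pair of fields and in any characteristic.

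\begin{Lemma}\label{Lcount}
Let $K\subseteq L$ be infinite fields and $V\subseteq L$ a finite-dimensional $K$-subspace. Let $M=\bigoplus_\nu M^\nu$ be a graded $K$-subspace of $L[u_1,\ldots,u_c]$ that is stable under all $D_\beta$ and whose elements have coefficients in $V$. Let $n_1,\ldots,n_c\geq0$ be real numbers. Suppose that, for each $j$, the ideal generated by the $M^\nu$ with $\nu>n_j$ has height at most $j-1$. Then
$$\dim_KM^\nu\leq\dim_KV\cdot\#\{\alpha\in\NN^c\mid|\alpha|=\nu,\ \alpha_j+\cdots+\alpha_c\leq n_j\text{ for all }j\}.$$
\end{Lemma}
\begin{proof}
Choose a prime $\fp_j$ of height at most $j-1$ containing $M^\nu$ for all $\nu>n_j$. In particular $\fp_1=0$.

\smallskip
{\sc Claim.} After a $K$-linear change of variables, $\fp_j\cap L[u_j,\ldots,u_c]=0$ for all $j$.

We choose $K$-linear forms $u'_c,u'_{c-1},\ldots,u'_1$ so that $u'_i,\ldots,u'_c$ are algebraically independent over $L$ modulo $\fp_j$ whenever $j\leq i$. Suppose that $u'_{i+1},\ldots,u'_c$ have been chosen. For $j\leq i$, the domain $L[u]/\fp_j$ has transcendence degree at least $c-j+1>c-i$ over $L$. So the $K$-linear forms that are algebraic over $L(u'_{i+1},\ldots,u'_c)$ modulo $\fp_j$ make up a proper subspace. Take $u'_i$ outside these finitely many subspaces. Since $\fp_1=0$, the resulting forms are a new system of variables. This proves the claim.

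\smallskip
Stability under the $D_\beta$ means that $G(u+v)\in M\otimes_KK[v]$ for all $G\in M$. This condition survives the change of variables, and so does the condition on coefficients.

Order monomials lexicographically, with $u_1>\cdots>u_c$. Filter $M^\nu$ by leading monomials. Taking the leading coefficient embeds each successive quotient in $V$. It thus suffices to show that the leading monomial $u^\alpha$ of a nonzero $G\in M^\nu$ satisfies $\alpha_j+\cdots+\alpha_c\leq n_j$.

Put $\beta=(\alpha_1,\ldots,\alpha_{j-1},0,\ldots,0)$. A monomial $u^\gamma$ of $G$ contributes to $D_\beta G$ only if $\gamma_i\geq\alpha_i$ for all $i<j$. As $u^\gamma\leq u^\alpha$, this forces $\gamma_i=\alpha_i$ for all $i<j$, and then $D_\beta u^\gamma=u^{\gamma-\beta}$ in any characteristic. So $D_\beta G$ is a nonzero element of $M\cap L[u_j,\ldots,u_c]$, of degree $\alpha_j+\cdots+\alpha_c$. By the claim it is not in $\fp_j$, so its degree is at most $n_j$.
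\end{proof}

The last lemma refines Chardin's bound $H(a)\leq e(D)\binom{a+r}{r}$ from \cite{Ch}. Its proof reduces to the classical double counting for the shadow of a set of monomials.

\begin{Lemma}\label{Lgrowth}
Let $D$ be a standard graded domain of dimension $r+1\geq1$ over an infinite field $F$, with Hilbert function $H$. Then
$$(a+1)H(a+1)\geq(a+r+1)H(a)\qquad\text{for all }a\geq0.$$
Equivalently, $H(a)/\binom{a+r}{r}$ is nondecreasing.
\end{Lemma}
\begin{proof}
Let $B=F[z_0,\ldots,z_r]\subseteq D$ be a Noether normalization by linear forms, and let $N$ be the rank of $D$ over $B$. Put $D'=(D_{z_0})_0$ and $B'=F[\zeta_1,\ldots,\zeta_r]$, where $\zeta_i=z_i/z_0$. By generic freeness, $D'$ is free over $B'$ near some $F$-rational point. After a linear change of the $z_i$ we may assume that this point is $\fn=(\zeta_1,\ldots,\zeta_r)$. A basis $b_1,\ldots,b_N$ of $D'_\fn$ gives a $B'$-linear embedding $D'\subseteq F[[\zeta]]^N$.

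\smallskip
{\sc Claim.} If $0\neq f\in D_a$ and $f/z_0^a\in\fn^sD'_\fn$, then $s\leq a$.

Since $D$ is a domain and $B$ is normal, the norm of $f$ is a nonzero form of degree $aN$ in $B$. So the norm of $f/z_0^a$ is a nonzero polynomial in $\zeta$ of degree at most $aN$. It is also the determinant of an $N\times N$ matrix with entries in $\fn^sB'_\fn$, so it vanishes to order at least $sN$ at the origin. The claim follows.

\smallskip
Order the terms $\zeta^\alpha b_i$ first by $|\alpha|$, then lexicographically in $\alpha$, then by $i$. The nonzero elements of $D_a/z_0^a$ have exactly $H(a)$ distinct lowest terms, and all of them have $|\alpha|\leq a$ by the claim. Record such a term as the pair $(z_0^{a-|\alpha|}z_1^{\alpha_1}\cdots z_r^{\alpha_r},\,i)$. This gives a set $\Lambda_a$ of $H(a)$ pairs $(z^\gamma,i)$ with $\gamma\in\NN^{r+1}$ and $|\gamma|=a$. Multiplying $f$ by $z_l$ shows that $(z_lz^\gamma,i)\in\Lambda_{a+1}$ whenever $(z^\gamma,i)\in\Lambda_a$ and $0\leq l\leq r$. Hence
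$$(a+r+1)H(a)=\sum_{l=0}^r\ \sum_{(z^\gamma,i)\in\Lambda_a}(\gamma_l+1)\leq\sum_{l=0}^r\ \sum_{(z^\gamma,i)\in\Lambda_{a+1}}\gamma_l=(a+1)H(a+1).\qedhere$$
\end{proof}

\section{The range of the degree}

\subsection{Main theorem}

We keep the notation of Section~\ref{Sprelim}. For positive numbers $\sigma_1\leq\cdots\leq\sigma_c$, set
$$\Pi=\{\alpha\in\RR^c_{\geq0}\mid\alpha_j+\cdots+\alpha_c\leq1/\sigma_j\ \text{ for }1\leq j\leq c\}.$$

\begin{Theorem}\label{Tmain}
Let $X$ be a geometrically integral projective variety of dimension $t$ over any field. Let $\Phi$ be a rational map on $X$ whose image has dimension $c\geq1$. Then the slopes $\sigma_1,\ldots,\sigma_c$ of $\Phi$ are positive, and
\begin{equation}\label{emain}
\frac{(t-c)!}{t!\,\vol(\Pi)}\leq\frac{\deg(\Phi)}{\deg(X)}\leq\sigma_1\cdots\sigma_c.
\end{equation}
In particular, if $\Phi$ is generically finite, then
$$\frac1{t!}\,\sigma_1\cdots\sigma_t\deg(X)\leq\deg(\Phi)\leq\sigma_1\cdots\sigma_t\deg(X).$$
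\end{Theorem}
\begin{proof}
Given $\varepsilon>0$, choose $a_j,s_j$ as in Definition~\ref{Dslopes} with $a_j/s_j<\sigma_j+\varepsilon$. Lemma~\ref{Lbezout} gives $\deg(\Phi)\leq\deg(X)\prod_j(\sigma_j+\varepsilon)$. Letting $\varepsilon\to0$ proves the upper bound. It also shows that no slope is zero.

For the lower bound, fix $a\geq1$ and put
$$m_a(\nu)=\dim_K\left([P^{(\nu)}]_a/[P^{(\nu+1)}]_a\right),\qquad\nu\geq0.$$

{\sc Claim.} For every $\nu$,
\begin{equation}\label{ejets}
m_a(\nu)\leq H_\Phi(a)\cdot\#\{\alpha\in a\Pi\cap\ZZ^c\mid|\alpha|=\nu\}.
\end{equation}

Send $g\in[P^{(\nu)}]_a$ to the component of degree $\nu$ of $\Theta(g)$. This map is $K$-linear, because $\theta(\kappa)\equiv\kappa$ modulo $(u)$. Its kernel is $[P^{(\nu+1)}]_a$, so its image $M^\nu\subseteq L[u]_\nu$ has dimension $m_a(\nu)$. We check the hypotheses of Lemma~\ref{Lcount} for $M=\bigoplus_\nu M^\nu$, with $V=\pi(T_a)$ and $n_j=a/\sigma_j$.

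By the first formula in \eqref{etaylor}, the elements of $M$ have coefficients in $V$. By the second, if $g\in[P^{(\nu)}]_a$ and $|\beta|\leq\nu$, then $\partial_\beta g\in[P^{(\nu-|\beta|)}]_a$, and its image in $M^{\nu-|\beta|}$ is obtained by applying $D_\beta$ to the image of $g$. So $M$ is stable under the $D_\beta$.

Let $s$ be the least integer greater than $n_j$. Then $a/s<\sigma_j$, so $\fb=[P^{(s)}]_a\OO$ has height at most $j-1$. The ideal of initial forms of $\fb$ in ${\rm gr}_\fn(\OO)=L[u]$ has the same height, since $\OO/\fb$ and its associated graded ring have the same dimension. This ideal contains $M^\nu$ for all $\nu\geq s$. Lemma~\ref{Lcount} now gives the claim.

\smallskip
Since $T$ is a domain, $\bigcap_\nu P^{(\nu)}=0$. Summing \eqref{ejets} over $\nu$ therefore gives
$$H_X(a)\leq H_\Phi(a)\cdot\#(a\Pi\cap\ZZ^c).$$
Divide by $a^t$ and let $a\to\infty$. The result is
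$$\frac{\deg(X)}{t!}\leq\frac{\deg(\Phi)}{(t-c)!}\,\vol(\Pi),$$
which is the lower bound. The last assertion holds because $\Pi\subseteq\prod_j[0,1/\sigma_j]$.
\end{proof}

\begin{Remark}
(a) If $c=t$ and all the slopes are equal, then $\Pi$ is a simplex and the two sides of \eqref{emain} coincide. In particular $\deg(\Phi)=\sigma_1\deg(X)$ for curves.

(b) The upper bound holds for every integral $X$, which is the setting of \cite{CHS}. Indeed, $T$ is still equidimensional. Also $T_P$ is Cohen--Macaulay, being a localization of a tensor product of two finitely generated field extensions of $k$. So Lemma~\ref{Lbezout} applies.
\end{Remark}

\subsection{Sharpness}

\begin{Theorem}\label{Trange}
Let $1\leq c\leq t$, and let $0<\sigma_1\leq\cdots\leq\sigma_c$ and $\rho$ be rational numbers with
$$\frac{(t-c)!}{t!\,\vol(\Pi)}\leq\rho\leq\sigma_1\cdots\sigma_c.$$
Over any field $k$ there are a projective toric variety $X$ of dimension $t$ and a dominant monomial map $\Phi:X\dashrightarrow\pp^c$ with slopes $\sigma_1,\ldots,\sigma_c$ and $\deg(\Phi)=\rho\deg(X)$.
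\end{Theorem}
\begin{proof}
Write $\epsilon_j=1/\sigma_j$. Let $\Delta$ be the standard simplex in $\RR^{t-c}$, and let $\Sigma\subset\RR^t$ be the simplex with vertices $0,\epsilon_1e_1,\ldots,\epsilon_ce_c,e_{c+1},\ldots,e_t$. Then $\Sigma\subseteq\Pi\times\Delta$, and the hypothesis says that
$$t!\vol(\Sigma)\leq1/\rho\leq t!\vol(\Pi\times\Delta).$$

{\sc Claim 1.} There is a rational polytope $Q$ with $\Sigma\subseteq Q\subseteq\Pi\times\Delta$ and $t!\vol(Q)=1/\rho$.

Start from $\Sigma$ and adjoin the vertices of $\Pi\times\Delta$ one at a time. Let $Q_0$ be the current polytope and $p$ the next vertex. For $0\leq\lambda\leq1$, the volume of $\conv(Q_0,\lambda p)$ is $\vol(Q_0)$ plus the volumes of the pyramids over the facets of $Q_0$ visible from $\lambda p$. This is a continuous piecewise affine function of $\lambda$, with rational coefficients and rational break points. Each rational value in its range is therefore attained at a rational $\lambda$. The claim follows.

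\smallskip
Choose $q\geq1$ so that $qQ$ is a lattice polytope and all $q\epsilon_j$ are integers. Let $X$ be the closure of the image of the map given by the monomials $v^\gamma$, $\gamma\in qQ\cap\ZZ^t$, in variables $v_1,\ldots,v_t$. These monomials include $1,v_1,\ldots,v_t$. Hence $L=k(v_1,\ldots,v_t)$, and the degree of $X$ is the normalized volume $t!\vol(qQ)=q^t/\rho$ \cite[Theorem 4.16]{St}. Define
$$\Phi=(1:v_1^q:\cdots:v_c^q),$$
so that $K=k(w_1,\ldots,w_c)$, where $w_j$ pulls back to $v_j^q$.

Take for $\ell$ the monomial $1$. Then $T_a$ becomes a space of polynomials in $K[v]$ with exponents in $aqQ$. Put $h_j=v_j^q-w_j$. The ring $K[v]/(h_1,\ldots,h_c)$ is the polynomial ring in $v_{c+1},\ldots,v_t$ over the field $K'=k(v_1,\ldots,v_c)$, and $[K':K]=q^c$. So $\OO$ is the localization of $K[v]$ at $(h_1,\ldots,h_c)$, and the $h_j$ are regular parameters.

The space $\pi(T_a)\subseteq K'[v_{c+1},\ldots,v_t]$ consists of polynomials of degree at most $qa$. It contains all those of degree at most $q(a-cq)$. Thus $\deg(\Phi)=q^cq^{t-c}=q^t=\rho\deg(X)$.

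\smallskip
{\sc Claim 2.} The $j$th slope of $\Phi$ is $\sigma_j$.

Since $Q\supseteq\Sigma$, the polynomial $h_i^{q\epsilon_i}$ belongs to $T_q$, and as an element of $T_q$ it has slope $\sigma_i$. Remark~\ref{Rmixed}, applied to $i=1,\ldots,j$, shows that the $j$th slope is at most $\sigma_j$.

Conversely, let $g\in[P^{(s)}]_a$ with $s>a\epsilon_j$. Expand $g=\sum_{\alpha\in\NN^c}g_\alpha h^\alpha$, where each $g_\alpha\in K[v]$ has degree less than $q$ in each of $v_1,\ldots,v_c$. A nonzero $g_\alpha$ is a unit of $\OO$, so $|\alpha|\geq s$ whenever $g_\alpha\neq0$. Since $Q\subseteq\Pi\times\Delta$, the total degree of $g$ in $v_j,\ldots,v_c$ is at most $aq\epsilon_j$. So $\alpha_j+\cdots+\alpha_c\leq a\epsilon_j<s$ whenever $g_\alpha\neq0$. It follows that $g\in(h_1,\ldots,h_{j-1})$. Thus $[P^{(s)}]_a\OO$ has height at most $j-1$, and the $j$th slope is at least $\sigma_j$.
\end{proof}

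When all the ratios $\sigma_{j+1}/\sigma_j$ tend to infinity, $\sigma_1\cdots\sigma_c\vol(\Pi)$ tends to $1$. So the constant $(t-c)!/t!$ in \eqref{eintro} is optimal as well.

\subsection{Consequences}

Any finite set of Rees equations that isolates the graph gives an explicit bound.

\begin{Corollary}\label{Cequations}
Let $g_1,\ldots,g_r\in J\setminus\fq S$ be biforms such that $J$ is a minimal prime of $(g_1,\ldots,g_r)+\fq S$. Suppose that $g_i$ has $\xx$-degree $d_i$ and order at least $s_i\geq1$. Number the $g_i$ so that the ratios $\rho_i=d_i/s_i$ are nonincreasing. Then
$$\deg(\Phi)\leq\sigma_1\cdots\sigma_c\deg(X)\leq\rho_1\cdots\rho_{c-1}\cdot\rho_r\cdot\deg(X).$$
If all the $s_i$ are taken to be $1$, then moreover $\delta_1\cdots\delta_c\leq d_1\cdots d_{c-1}d_r$.
\end{Corollary}
\begin{proof}
The images of the $g_i$ generate an ideal of height $c$ in the regular local ring $T_P$. Omitting $g_1,\ldots,g_{c-j}$ leaves an ideal of height at least $j$. So $\sigma_j\leq\rho_{c-j+1}$ by Remark~\ref{Rmixed}. Also $\sigma_1\leq\rho_r$, because $g_r$ is nonzero in the domain $T$. The same argument bounds the $\delta_j$.
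\end{proof}

\begin{Remark}\label{Rproviso}
Taking $c=t$ and $s_i=1$, and discarding the generators that lie in $\fq S$, one recovers \eqref{eCHS} provided that the generator of degree $d_r$ is not in $\fq S$. This proviso is not stated in the arXiv version of \cite{CHS}, but it is needed. For the map $(x_0^4:x_0^2x_1^2:x_1^4)$, of degree $2$, the equations $x_1^2y_0-x_0^2y_1$, $x_1^2y_1-x_0^2y_2$ and $x_0(y_0y_2-y_1^2)$ would otherwise give the bound $1$.
\end{Remark}

The syzygy bound of \cite[Corollary 3.5]{CHS} follows without generic finiteness and without any condition on the grade of the base ideal.

\begin{Corollary}
Suppose that $Y\subseteq\pp^m$ is nondegenerate. Let $\mu_1\leq\cdots\leq\mu_m$ be the degrees of the entries of $m$ linearly independent homogeneous syzygies of $f_0,\ldots,f_m$. Then
$$\deg(\Phi)\leq\sigma_1\cdots\sigma_c\deg(X)\leq\mu_1\cdot\mu_{m-c+2}\cdots\mu_m\cdot\deg(X).$$
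\end{Corollary}
\begin{proof}
Over the fraction field of $R$, the corresponding $m$ linear forms in $\yy$ generate the ideal of the point $(f_0:\cdots:f_m)$. So they generate $JS_J$. None of them lies in $\fq S$, since $\fq$ contains no linear form. Apply Corollary~\ref{Cequations}.
\end{proof}

\begin{Example}
The map $\Phi=(x_0^2x_1:x_0x_2^2:x_1^2x_2)$ of $\pp^2$ has degree $3$, while its quadratic syzygies give the bound $4$ \cite[Example 3.14(b)]{CHS}. The functions
$$A=\frac{x_0^2y_2}{x_1x_2y_0},\qquad B=\frac{x_1^2y_1}{x_0x_2y_2},\qquad C=\frac{x_2^2y_0}{x_0x_1y_1}$$
equal $1$ on the graph and satisfy $ABC=1$. Hence $A+B+C-3\in\fn^2$. Clearing denominators, we find that
$$x_0^3y_1y_2^2+x_1^3y_0y_1^2+x_2^3y_0^2y_2-3x_0x_1x_2y_0y_1y_2$$
has order at least $2$. So $\sigma_1\leq3/2$. The syzygies give $\sigma_2\leq2$, and Theorem~\ref{Tmain} yields the exact value $3$.
\end{Example}

\subsection{Maps of projective space}

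The equality in the last example holds for every generically finite map of the plane. The reason is that at most one irreducible form has slope below $\sigma_2$. A similar mechanism is used for Waldschmidt constants of symmetric configurations in \cite{BDHHSS}.

\begin{Theorem}\label{Tplane}
Let $X=\pp^t$ with $t\geq2$, and let $\Phi$ be generically finite. Then
$$\frac2{t!}\,\sigma_1\cdots\sigma_t\leq\deg(\Phi)\leq\sigma_1\cdots\sigma_t.$$
In particular, $\deg(\Phi)=\sigma_1\sigma_2$ when $t=2$.
\end{Theorem}
\begin{proof}
Write $\epsilon_j=1/\sigma_j$. If $\sigma_1=\sigma_2$, then $\vol(\Pi)\leq\frac12\epsilon_1\cdots\epsilon_t$, and Theorem~\ref{Tmain} applies.

Suppose that $\sigma_1<\sigma_2$. Some form of the polynomial ring $T$ then has slope less than $\sigma_2$. Degree and order are additive, so some irreducible form $g$ does too. Let $a=\deg g$, $s=\ord g$ and $\eta=s/a$, so that $\epsilon_2<\eta\leq\epsilon_1$. By Remark~\ref{Rmixed}, every form $h'$ not divisible by $g$ satisfies $\ord h'\leq\epsilon_2\deg h'$.

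Fix $b\geq1$ and $\nu$ with $m_b(\nu)\neq0$. Let $i\geq0$ be the least integer such that
$$\nu-is\leq\epsilon_2(b-ia).$$
Any form of degree $b$ and order $\nu$ can be written $g^{i'}h'$ with $g\nmid h'$. Then $i'$ satisfies the same inequality, so $i'\geq i$. Putting $\nu'=\nu-is\geq0$, we deduce that $m_b(\nu)\leq m_{b-ia}(\nu')$. By \eqref{ejets}, which is trivially valid in degree zero,
$$m_b(\nu)\leq\deg(\Phi)\,(\nu'+1)\prod_{j\geq3}(b\epsilon_j+1).$$
Since $ia=(\nu-\nu')/\eta$, the inequality defining $i$ gives
$$0\leq\nu'\leq\min\left\{\nu,\ \frac{\epsilon_2(b\eta-\nu)}{\eta-\epsilon_2}\right\}.$$
As a function of $\nu\in[0,b\eta]$, the right side has a triangular graph of height $b\epsilon_2$ and area $b^2\eta\epsilon_2/2$. Summing over $\nu$ gives
$$\binom{b+t}{t}\leq\tfrac12\deg(\Phi)\,\eta\,\epsilon_2\cdots\epsilon_t\,b^t+O(b^{t-1}).$$
Let $b\to\infty$ and use $\eta\leq\epsilon_1$.
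\end{proof}

\begin{Example}\label{EP3}
The equality $\deg(\Phi)=\sigma_1\cdots\sigma_t$ fails on $\pp^3$. In affine coordinates, let $(w_1,w_2,w_3)=(v_3/(v_1v_2),\,v_1^3,\,v_2^q)$ with $q\geq6$. This map has degree $3q$. The ring $\OO$ has regular parameters
$$h_1=v_3-w_1v_1v_2,\qquad h_2=v_1^3-w_2,\qquad h_3=v_2^q-w_3.$$
Modulo $h_1$, a polynomial $g$ of degree at most $a$ becomes a polynomial of degree at most $a$ in each of $v_1$ and $v_2$. Expand the latter in $h_2,h_3$ as in the proof of Theorem~\ref{Trange}. One sees that $g\in(h_1)$ if $\ord g>a/3+a/q$, and that $g\in(h_1,h_2)$ if $\ord g>a/q$. Hence $\sigma_2\geq3q/(q+3)$ and $\sigma_3\geq q$. Writing $g=h_1^ig'$ with $h_1\nmid g'$ gives $\ord g\leq i+(a-2i)(1/3+1/q)\leq a/2$, so $\sigma_1\geq2$. Therefore
$$\frac{\sigma_1\sigma_2\sigma_3}{\deg(\Phi)}\geq\frac{2q}{q+3}>1.$$
\end{Example}

On $\pp^3$, the supremum of $\sigma_1\sigma_2\sigma_3/\deg(\Phi)$ thus lies between $2$ and $3$. We do not know its value: Theorem~\ref{Trange} allows the source to vary, and does not settle the range for a fixed source.

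\section{Lower bounds by partial degrees}

The lower bound in \cite[Theorem 4.1]{CHS} is a sum of invariants. The one below is a product, like \eqref{eCHS}. It does not require $P$ to be the ideal of a generic fiber. For any homogeneous prime $P\neq T_+$, define $\delta_j$ as in Definition~\ref{Dslopes}.

\begin{Theorem}\label{Tpartial}
Let $T$ be a standard graded domain of dimension $t+1$ over an infinite field, with Hilbert function $H_T$. Let $P$ be a homogeneous prime of height $c$, where $1\leq c\leq t$. Then
$$e(T/P)\geq\frac{H_T(\delta_1-1)}{\binom{\delta_1-1+t}{t}}\prod_{j=1}^c\frac{\delta_j+t-j}{t-j+1}\geq\prod_{j=1}^c\frac{\delta_j+t-j}{t-j+1}.$$
In particular, every generically finite rational map satisfies
$$\frac1{t!}\prod_{j=1}^t(\delta_j+t-j)\leq\deg(\Phi)\leq\delta_1\cdots\delta_t\deg(X).$$
\end{Theorem}
\begin{proof}
Let $H$ be the Hilbert function of $T/P$, and fix a linear form $\ell\notin P$. For $b\geq1$ put $h(b)=\Ht(P_bT_P)$. As $\ell P_b\subseteq P_{b+1}$, this function is nondecreasing, and $h(b)$ is the number of $j$ with $\delta_j\leq b$.

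\smallskip
{\sc Claim.} $bH(b)\geq(b+t-h(b))H(b-1)$ for all $b\geq1$.

As in \cite[Section 3]{Wa}, we replace $P$ by a prime that agrees with it in low degrees. Let $\fp\subseteq P$ be a minimal prime of $P_bT$ of height $h(b)$. It is homogeneous and contains $P_b$. It also contains $P_{b-1}$, because $\ell P_{b-1}\subseteq\fp$ and $\ell\notin\fp$. So $T/\fp$ and $T/P$ agree in degrees $b-1$ and $b$. The claim is now Lemma~\ref{Lgrowth} for the domain $T/\fp$, which has dimension $t-h(b)+1$.

\smallskip
Put $\varphi(b)=H(b)/\binom{b+t-c}{t-c}$. Then $\varphi(0)=1$, and $\varphi(b)$ tends to $e(T/P)$. The claim says that
\begin{equation}\label{estep}
\frac{\varphi(b)}{\varphi(b-1)}\geq\frac{b+t-h(b)}{b+t-c}=\prod_{j:\ \delta_j>b}\frac{b+t-j+1}{b+t-j}.
\end{equation}
Multiplying over all $b\geq1$, we obtain
$$e(T/P)\geq\prod_{j=1}^c\ \prod_{b=1}^{\delta_j-1}\frac{b+t-j+1}{b+t-j}=\prod_{j=1}^c\frac{\delta_j+t-j}{t-j+1}.$$
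The steps \eqref{estep} with $b<\delta_1$ amount to the estimate $H(\delta_1-1)\geq\binom{\delta_1-1+t}{t}$. Using instead the exact value $H(\delta_1-1)=H_T(\delta_1-1)$ gives the additional factor, which is at least $1$.

For a rational map, apply this to the pair $T,P$ of Section~\ref{Sprelim}. The upper bound follows from Theorem~\ref{Tmain}, since $\sigma_j\leq\delta_j$.
\end{proof}

Applied to a polynomial ring, together with the first assertion of Lemma~\ref{Lbezout}, the theorem gives the following explicit form of the results of \cite{CP} and \cite{Wa} mentioned in the introduction.

\begin{Corollary}\label{Cconverse}
Let $Z\subset\pp^n$ be an integral closed subscheme of codimension $c\geq1$ over an infinite field. Then $Z$ is an irreducible component of the intersection of $c$ hypersurfaces whose degrees $\delta_1\leq\cdots\leq\delta_c$ satisfy
$$\prod_{j=1}^c(\delta_j+n-j)\leq\frac{n!}{(n-c)!}\deg(Z).$$
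\end{Corollary}

The final example attains the lower bound of Theorem~\ref{Tpartial} and the upper bound of Theorem~\ref{Tmain} at once. Its generic fiber is a star configuration in the sense of \cite{GHM}.

\begin{Proposition}\label{Pstar}
For all $t\geq2$ and $\delta\geq1$, and over any field, there is a dominant rational map $\Phi:\pp^t\dashrightarrow\pp^t$ with
$$\delta_1=\cdots=\delta_t=\delta,\qquad\sigma_j=\frac{\delta+t-j}{t-j+1},\qquad\deg(\Phi)=\binom{\delta+t-1}{t}=\sigma_1\cdots\sigma_t.$$
\end{Proposition}
\begin{proof}
Put $N=\delta+t-1$. View $\pp^t$ as the space of polynomials $p(z)=x_0+x_1z+\cdots+x_tz^t$ up to scalars. Let $\Phi$ send a monic $p$ of degree $t$ to the coefficients of the remainder $r(z)=r_0+\cdots+r_{t-1}z^{t-1}$ of $z^N$ modulo $p$. The fiber over $r$ consists of the monic divisors of degree $t$ of $f=z^N-r(z)$. In particular $\Phi$ is dominant.

Over $K=k(r_0,\ldots,r_{t-1})$ the polynomial $f$ is irreducible, being linear in $r_0$, and $f'\neq0$ because $t\geq2$. So $f$ has distinct roots $\zeta_1,\ldots,\zeta_N$ in a finite separable extension $K'$ of $K$. Over $K'$ the generic fiber consists of the points
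$$p_E=\prod_{i\in E}(z-\zeta_i),\qquad E\subseteq\{1,\ldots,N\},\quad|E|=t.$$
It is reduced, since a factorization of $f$ into coprime monic factors has no nontrivial first-order deformation. Hence $\deg(\Phi)=\binom Nt$.

The extension $K'|K$ is flat and $P\otimes_KK'$ is radical. So $P^{(s)}\otimes_KK'$ is the ideal of forms vanishing to order at least $s$ at every $p_E$, and the heights in Definition~\ref{Dslopes} may be computed at any one $p_E$.

Consider the linear forms $\ell_i(p)=p(\zeta_i)$. The form $\ell_i$ vanishes at $p_E$ exactly when $i\in E$, and the $\ell_i$ with $i\in E$ are local coordinates at $p_E$. The product $\prod_{i\notin E}\ell_i$ has degree $\delta-1$ and vanishes at every point of the fiber except $p_E$. There are $\binom Nt=\dim K'[\xx]_{\delta-1}$ such products, so evaluation on the fiber is bijective in degree $\delta-1$. Thus $\delta_1\geq\delta$.

Now take all products of $N-j+1$ distinct $\ell_i$. They vanish to order at least $t-j+1$ at each $p_E$. Locally at $p_E$, they generate the ideal of squarefree monomials of degree $t-j+1$ in the $t$ local coordinates, which has height $j$. Therefore $\sigma_j\leq(N-j+1)/(t-j+1)$, and the case $j=t$ gives $\delta_t\leq\delta$. The product of these bounds for the $\sigma_j$ is $\binom Nt=\deg(\Phi)$. By Theorem~\ref{Tmain}, each of them is an equality.
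\end{proof}

For these maps, Corollary~\ref{Cequations} shows that no valid instance of \eqref{eCHS} gives less than $\delta^t$, and $\delta^t/\deg(\Phi)$ tends to $t!$ as $\delta\to\infty$. Their generic fibers also show that the constant in Corollary~\ref{Cconverse} is optimal for $c=n$, over function fields. No optimality is claimed in that corollary for $c<n$.

\end{document}
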